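\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{thm}{section}
\newtheorem{observation}{Observation}
\newtheorem*{thmfour}{Theorem \ref{thm:four}}
\newtheorem*{thmtypes}{Theorem \ref{thm:types}}
\newtheorem*{thmlog}{Theorem \ref{thm:log}}

\begin{document}

\begin{center}
{\Large\bf One Dollar Each Eliminates Envy\\[.15cm] for Four Agents with Monotone Valuations}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the envy-free division of indivisible goods among $n$ agents who may be paid subsidies, when no good has a marginal value above one dollar. \citet{BDNSV20} showed that one dollar per agent suffices if the valuations are additive. For arbitrary monotone valuations, the best known bound is $O(\log n)$ dollars per agent, and the one-dollar bound was known only for two agents. We prove the one-dollar bound for three and for four agents. We also prove it for any number of agents, provided that all but one of them have one of two monotone valuations. Both results are tight. Further, we show that $O(\log d)$ dollars per agent suffice when there are $d$ distinct valuations, however many agents there are.
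\end{abstract}

\section{Introduction}\label{s:intro}
We wish to divide $m$ indivisible goods among $n$ agents so that nobody prefers the share of another agent to her own. Such an {\em envy-free} allocation need not exist, but it does once the agents can also be given money. How much money is needed? Suppose that adding a good to a bundle raises its value by at most one dollar. If there is a single good, worth one dollar to everybody, then each of the $n-1$ agents who miss out must be paid a dollar. \citet{BDNSV20} proved that this is the worst case for {\em additive} valuations: there is always an envy-free allocation in which nobody is paid more than one dollar.

Additivity rules out both substitutes and complements, and it is natural to ask whether it is needed. No instance with monotone valuations is known in which one dollar per agent fails. Yet the best upper bounds were $3/2$ dollars per agent for three agents and $5/2$ for four \cite{KMSTY24}, and the best bound for large $n$ is $O(\log n)$ \cite{DMS26}.

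Our main result is that additivity is not needed for up to four agents: one dollar each suffices for {\em all} monotone valuations. The same method gives the one-dollar bound for arbitrarily many agents, if they form two groups with a common valuation in each, together with one further agent whose valuation is arbitrary. We also show that the subsidy per agent can be bounded by the logarithm of the number of distinct valuations.

\subsection{Related Work}
Envy-freeness with money was first studied for agents who receive one good each; see \citet{Mas87}. \citet{HS19} introduced the subsidy problem for bundles of goods and conjectured that $n-1$ dollars in total suffice for additive valuations. This was proved in \cite{BDNSV20}. The one-dollar bound has since been established for additive mixtures of goods and chores \cite{LMS26}, for matroid rank valuations \cite{GIK24}, and for all valuations whose marginal values are zero or one \cite{BKNS22}.

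For general monotone valuations, \citet{BDNSV20} gave a bound of $2(n-1)$ per agent. \citet{KMSTY24} lowered this to $n-1$, which is optimal for two agents. For $n\ge3$ they obtained $n-\frac32$ per agent and $(n^2-n-1)/2$ in total. \citet{DS26} then proved a bound of $O(\sqrt{n\log n})$, and \citet{DMS26} a bound of $2+5\log_2 n$. The last authors ask whether the following holds.

\begin{conj}\label{conj:one}
For monotone valuations there is an envy-free allocation in which each agent is paid at most one dollar.
\end{conj}

Small numbers of agents and of distinct valuations have been important test cases for a related notion, envy-freeness up to any good (EFX). With monotone valuations, EFX allocations exist when there are two distinct valuations \cite{Mah24}, but they may fail to exist for three agents \cite{AMM26}.

Our proofs use several known ideas. We let one agent make the bundles equally good and then shrink those that the others compete for, steadily raising the first agent's utility. This is the approach of the cake-cutting procedures of \citet{BB04} and \citet{HR23}, and a similar potential is used for EFX by \citet{AAC25}. Making overdemanded bundles more expensive is the basic step of the auction of \citet{DGS86}. Exchanging a dollar for a good, and then adjusting the payment until some agent is indifferent, is the basic step of \cite{DMS26}.

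\subsection{Our Results}
We settle Conjecture~\ref{conj:one} for up to four agents. In Sections~\ref{s:three} and~\ref{s:four} we prove the following theorem.

\begin{thm}\label{thm:four}
For at most four agents with monotone valuations there is an envy-free allocation in which each agent is paid at most one dollar. (For three agents it can be computed in polynomial time, given a valuation oracle.)
\end{thm}

Subtracting the smallest payment from all payments preserves envy-freeness, so the total subsidy is at most $n-1$. Thus the worst-case total is exactly $2$ for three agents and exactly $3$ for four, where the previous bounds were $5/2$ and $11/2$. In Section~\ref{s:types} we obtain the same optimal guarantee with no restriction on the number of agents.

\begin{thm}\label{thm:types}
Suppose that the valuations are monotone and that, after setting one agent aside, the remaining agents have at most two distinct valuations. Then there is an envy-free allocation in which each agent is paid at most one dollar.
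\end{thm}

Finally, in Section~\ref{s:log} we combine the algorithm of \cite{DMS26} with a reduction in the number of agents.

\begin{thm}\label{thm:log}
If the agents have at most $d$ distinct monotone valuations, there is an envy-free allocation in which each agent is paid at most $4+7\log_2 d$ dollars.
\end{thm}

We do not prove Conjecture~\ref{conj:one} in full. It remains open for $n\ge5$, and we do not improve the $O(\log n)$ bound when all the valuations are different. The proofs in Sections~\ref{s:four} and~\ref{s:types} establish existence, and we make no claim about running time there.

\section{The Fair Division with Subsidy Problem}\label{s:prelim}
Let $I$ be a set of $n$ agents and $J$ a set of $m$ goods. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. Agent $i$ has a valuation $v_i:2^J\to\mathbb{R}$ with $v_i(\emptyset)=0$ and
\[
0\ \le\ v_i(S+g)-v_i(S)\ \le\ 1\qquad \text{for all } S\subseteq J \text{ and } g\notin S.
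\]
An {\em allocation} is a partition of $J$ into bundles $A_i$, one for each agent. Together with payments $p_i\ge0$ it is {\em envy-free} if $v_i(A_i)+p_i\ge v_i(A_k)+p_k$ for all agents $i$ and $k$.

\subsection{Menus, Cutters and Choosers}
It is convenient to fix the bundles and payments first and assign them afterwards. A {\em package} $(S,p)$ is a bundle together with a payment, and it gives agent $i$ utility $v_i(S)+p$. A {\em menu} consists of $n$ packages whose bundles partition $J$ and whose payments lie in $[0,1]$. An agent's {\em utility} in a menu is her largest utility for any of its packages, and she {\em likes} the bundles that attain it. A menu is {\em envy-free} if the agents can be assigned distinct bundles that they like. To prove the one-dollar bound is precisely to find an envy-free menu. We use the following observation throughout.

\begin{observation}\label{obs:basic}
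Every agent weakly prefers $(S,1)$ to $(S+g,0)$, and $(S+g,p)$ to $(S,p)$.
\end{observation}

We single out one agent, or a group of agents with a common valuation, as the {\em cutters}, and denote their valuation by $v_0$. The other agents are {\em choosers}. The {\em level} of a menu is the utility of the cutters. At level $a$, the {\em full payment} of a set of goods $S$ is
\[
f(S)\ =\ a-v_0(S).
\]
No bundle $S$ in the menu has a payment above $f(S)$. We call $S$ {\em discounted} if its payment is below $f(S)$, that is, if the cutters do not like it. Hence a menu is envy-free if and only if the choosers can be assigned distinct bundles that they like, in such a way that every discounted bundle is taken.

\begin{lem}\label{lem:start}
There is a menu with no discounted bundle in which every nonempty bundle $S$ contains a good $g$ with $f(S-g)\ge1$.
\end{lem}
\begin{proof}
Allocate the goods one at a time, each to a bundle that currently has the least value under $v_0$. Let $a-1$ be the least value of a final bundle. If $g$ is the last good placed in $S$ then $v_0(S-g)\le a-1$. So every bundle has a value in $[a-1,a]$, and we give each bundle its full payment.
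\end{proof}

This settles the case of one chooser, who simply picks first. In particular it settles $n\le 2$.

\subsection{Generic Instances}
Call an instance {\em generic} if $m\ge n$, all marginal values lie strictly between $0$ and $1$, and $v_0$ takes different values on different sets.

\begin{lem}\label{lem:generic}
It suffices to prove Theorems~\ref{thm:four} and~\ref{thm:types}, apart from the running time, for generic instances.
\end{lem}
\begin{proof}
If $m<n$, form $n$ bundles with at most one good each. An assignment of these bundles that maximizes the total value can be made envy-free by payments \cite{HS19}. All values lie in $[0,1]$, so these payments differ by at most one, and we subtract the smallest.

If $m\ge n$, take a small $\varepsilon>0$ and replace each $v_i(S)$ by $(1-3\varepsilon)v_i(S)+\sum_{g\in S}\varepsilon_g$, where $\varepsilon_g\in[\varepsilon,2\varepsilon]$. Equal valuations remain equal, and marginal values now lie in $[\varepsilon,1-\varepsilon]$. Choosing $(\varepsilon_g)_{g\in J}$ outside finitely many hyperplanes makes the instance generic. Suppose that each such instance has an envy-free allocation with payments in $[0,1]$. Along some sequence $\varepsilon\to0$ the allocation is constant and the payments converge. The limit is envy-free for the original valuations.
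\end{proof}

In a generic instance both preferences in Observation~\ref{obs:basic} are strict, and the bundles constructed in Lemma~\ref{lem:start} are nonempty. In Sections~\ref{s:four} and~\ref{s:types} the instance is generic and all bundles in a menu are required to be nonempty.

We will choose extremal menus from families defined by requiring certain agents to like certain bundles. There are finitely many partitions, and liking a bundle is a closed condition on the payments. These families are therefore compact, and the extremal menus exist.

\section{An Allocation Algorithm for Three Agents}\label{s:three}
We begin with one cutter and two choosers, where the main idea is easiest to see. Take the menu of Lemma~\ref{lem:start}. If the choosers can pick different bundles we are done. Otherwise both like the same bundle $X$ and nothing else. We make $X$ less attractive by lowering its payment. When that payment runs out, we move a good from $X$ to a bundle that is paid a whole dollar, and adjust the two payments. The details are given in Algorithm~\ref{alg:three}.

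\begin{algorithm}[ht]
\DontPrintSemicolon
Start from the menu of Lemma~\ref{lem:start}, and stop if it is envy-free\;
Let $X$ be the only bundle liked by the choosers\;
\While{no chooser likes a bundle other than $X$ (stop the moment one does)}{
 Lower $p(X)$ to $0$\;
 Raise the other two payments at the same rate until one bundle $U$ has $p(U)=1$\;
 Let $g$ be the good in $X$ that was allocated last\;
 Set $p(X)\gets\max\{v_i(X)-v_i(X-g): i \text{ is a chooser}\}$ and $X\gets X-g$\;\label{line:release}
 Set $U\gets U+g$ and $p(U)\gets0$\;\label{line:add}
 Raise $p(U)$ until the cutter likes $U$\;\label{line:raise}
}
\caption{Three-Agent Algorithm}\label{alg:three}
\end{algorithm}

\begin{lem}\label{lem:three}
Algorithm~\ref{alg:three} finds an envy-free menu in polynomial time.
\end{lem}
\begin{proof}
We check that each iteration begins with a menu in which the cutter likes both bundles other than $X$, and that the level never decreases. When $g$ is selected, the choosers strictly prefer $(X,0)$ to $(U,1)$, so $X$ is nonempty. After line~\ref{line:release} we have $p(X)\in[0,1]$, and neither chooser's utility for $X$ has dropped. Moreover $f(X)\ge1$, by Lemma~\ref{lem:start} and because $X$ only loses goods. So the cutter does not prefer $X$ to her other bundles. By Observation~\ref{obs:basic}, line~\ref{line:add} makes $U$ no more attractive to anybody, and line~\ref{line:raise} ends with $p(U)\le1$.

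A chooser can therefore start to like a second bundle only during one of the continuous changes of payment. At that moment she takes this bundle and the other chooser takes $X$. The cutter likes the remaining bundle, so the menu is envy-free. Every completed iteration removes a good from $X$, and each stopping point can be computed from a constant number of values.
\end{proof}

\section{One Dollar per Agent Suffices for Four Agents}\label{s:four}
Now let there be one cutter and three choosers. We would again like to keep moving goods to the cutter's best-paid bundle $U$. The difficulty is that three choosers may compete for {\em two} bundles. Removing a good from one of them can drive one chooser away, while adding it to $U$ lures a second. This leaves behind a bundle that nobody wants.

We show that, if the level cannot be raised, then this situation must repeat itself in a rigid cycle involving three bundles and two goods. The cycle forces the choosers' rankings of the three bundles to form a Condorcet cycle. In particular their first choices are distinct, and from this we construct an envy-free menu.

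Throughout the section we assume, for a contradiction, that the instance is generic and has no envy-free menu.

\subsection{Contested Menus}
The choosers who like a bundle are its {\em fans}. A menu is {\em contested} if it satisfies the following two conditions.
\begin{enumerate}[noitemsep,label=(C\arabic*)]
\item Every bundle $S$ contains a good $g$ with $f(S-g)\ge1$.
\item For each $k\ge1$, any $k$ discounted bundles have at least $k+1$ fans between them.
\end{enumerate}
So a contested menu has at most two discounted bundles. The menu of Lemma~\ref{lem:start} is contested.

\begin{lem}\label{lem:crowded}
Every contested menu has a set $D$ of bundles, containing all the discounted bundles, of one of the following two forms.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $D$ is a single bundle, and two choosers like only this bundle.
\item $D$ consists of two bundles, each with at least two fans, and no other bundle has a fan.
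\end{enumerate}
\end{lem}
\begin{proof}
By (C2) and Hall's theorem, the discounted bundles can be matched to distinct fans. Suppose that the choosers can also be matched to distinct bundles that they like. By the Mendelsohn--Dulmage theorem \cite{MD58}, a single matching then covers both the discounted bundles and the choosers, so the menu is envy-free. Thus Hall's condition fails for the choosers. If it fails for two of them we have (a). If it fails only for all three we have (b). In either case a bundle outside $D$ has at most one fan, and so is not discounted.
\end{proof}

We fix such a set $D$ for each contested menu and call it the {\em crowded set}. Let $a$ be the maximum level of a contested menu. From now on $f(S)=a-v_0(S)$ refers to this level. A {\em floor menu} is a contested menu of level $a$ in which some bundle of the crowded set has payment zero.

\begin{lem}\label{lem:top}
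There is a set $U$ with $f(U)=1$ such that every contested menu of level $a$ contains the package $(U,1)$ outside its crowded set. Furthermore, every contested menu of level $a$ has the same bundles as some floor menu.
\end{lem}
\begin{proof}
Take a contested menu of level $a$. Suppose we raise all payments outside $D$ by the same small amount. Then $D$ becomes the set of discounted bundles, and the choosers described in (a) or (b) like the same bundles as before. So (C1) and (C2) still hold, and the level has increased. By the choice of $a$, some bundle $U\notin D$ must already have payment $1$. It is not discounted, so $v_0(U)=a-1$. As the instance is generic, only one set has this value.

Lowering all payments in $D$ by the same small amount also preserves (C1) and (C2), and it keeps the level at $a$. So, among the contested menus of level $a$ with the given bundles, one with the least total payment is a floor menu.
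\end{proof}

Call a set $S$ {\em poor} if $f(S)>1$. A poor bundle is discounted at every payment in $[0,1]$. Any set other than $U$ with $f(S)\ge1$ is poor.

In the constructions below no payment exceeds its full value and some bundle is always paid in full, so the level stays at $a$. Also, each new bundle is either a nonempty poor set, or is obtained by adding one good to a poor set or to $U$. So (C1) always holds, and we need only check (C2). The next claim will do this for us twice.

\begin{clm}\label{clm:core}
Suppose that a menu satisfies (C1) and that no bundle is discounted, except possibly $X$ and $W$. Suppose that $X$ has at least two fans, that one of them also likes $W$, and that at most one chooser likes only $X$. Then the menu is contested.
\end{clm}
\begin{proof}
Let $i$ and $j$ be fans of $X$, where $i$ also likes $W$, and let $k$ be the third chooser. If $k$ liked a bundle other than $X$ and $W$, the menu would be envy-free. If $k$ likes $W$, then (C2) holds. Otherwise $k$ likes only $X$, so $j$ likes a second bundle. If this is $W$, then (C2) holds. If not, the menu is envy-free: $j$ takes that bundle, $i$ takes $W$, and $k$ takes $X$.
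\end{proof}

\subsection{Releasing a Good}
A {\em partial menu} is a menu for all the goods but one, which we call the {\em spare} good. Our definitions apply to partial menus without change. We first show that, if a good could be released while keeping the menu contested, then it could safely be added to $U$.

\begin{lem}\label{lem:spare}
No contested partial menu of level $a$ contains the package $(U,1)$.
\end{lem}
\begin{proof}
Suppose there is one, with spare good $g$, and let $\mathcal{D}$ be its set of discounted bundles. Replace $(U,1)$ by $(U+g,w)$, where $0\le w\le f(U+g)$. Note that $0<f(U+g)<1$. The result is a menu, and its level is $a$ because $|\mathcal{D}|\le2$. At $w=0$ no bundle of $\mathcal{D}$ has lost a fan. Take the largest $w\le f(U+g)$ at which the subsets of $\mathcal{D}$ still have the numbers of fans required by (C2). We claim that this menu is contested. As $U$ is not one of its bundles, this contradicts Lemma~\ref{lem:top}.

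The claim is immediate if $w=f(U+g)$. Otherwise $w$ cannot be increased, so a fan of some bundle in $\mathcal{D}$ likes $U+g$. If $|\mathcal{D}|=2$, she takes $U+g$, and by (C2) the other two choosers can be matched to $\mathcal{D}$. The menu would then be envy-free. So $\mathcal{D}=\{X\}$. At most one chooser likes only $X$, again because $w$ cannot be increased, and Claim~\ref{clm:core} applies.
\end{proof}

So every attempt to release a good must fail. We now describe how it fails. A {\em stall} is a partial menu
\[
(Y,1),\qquad (X,x),\qquad (V,f(V)),\qquad (U,1),
\]
in which $X$ and $Y$ are poor, $x<1$, and the choosers can be named $\alpha,\beta,\gamma$ so that:
\begin{enumerate}[noitemsep,label=(S\arabic*)]
\item $\alpha$ likes both $X$ and $Y$, and $\beta$ likes $Y$;
\item $\gamma$ likes neither $X$ nor $Y$, but she strictly prefers $(X,1)$ to all four packages.
\end{enumerate}
We call $\gamma$ the {\em outsider} of the stall.

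\begin{lem}\label{lem:release}
Take a floor menu, a bundle $F$ in its crowded set $D$ with payment zero, and a good $g\in F$ with $f(F-g)\ge1$. Then $D$ consists of two bundles, $F$ and $Y$. If $V$ and $U$ are the other bundles, then there is a stall with the bundles $Y$, $X=F-g$, $V$ and $U$ in the roles above. Its outsider is a fan of $F$ in the floor menu.
\end{lem}
\begin{proof}
A fan $i$ of $F$ has $v_i(F)\ge v_i(U)+1$, so $F$ contains at least two goods. Thus $X$ is nonempty and poor. For each chooser $i$, put $\delta_i=v_i(F)-v_i(X)\in(0,1)$.

Suppose that $D=\{F\}$, and let $i$ and $j$ be fans of $F$. Replace $(F,0)$ by $(X,\max(\delta_i,\delta_j))$. Both $i$ and $j$ like $X$, which is the only discounted bundle. This contradicts Lemma~\ref{lem:spare}. So $D=\{F,Y\}$, and no chooser likes $V$ or $U$. Let $y_0$ be the payment of $Y$.

Since $F$ and $Y$ each have at least two fans, there is a fan $\gamma$ of $F$ such that the other two choosers both like $Y$. At least one of these two also likes $F$. Name them $\alpha$ and $\beta$ so that
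\[
\kappa\ :=\ v_\alpha(X)-v_\alpha(Y)\ \ge\ v_\beta(X)-v_\beta(Y).
\]
Both of them satisfy $v_i(Y)+y_0\ge v_i(F)>v_i(X)$, so $\kappa<y_0$. The one who likes $F$ satisfies $v_i(Y)+y_0=v_i(F)<v_i(X)+1$, so $\kappa>y_0-1$.

Consider the packages $(Y,y)$ and $(X,y-\kappa)$, alongside the unchanged packages for $V$ and $U$. For every $y\ge y_0$, agent $\alpha$ likes both $X$ and $Y$, and agent $\beta$ likes $Y$. Starting from $y=y_0$, raise $y$ until $\gamma$ likes $X$ or $Y$, or until $y=\min(1,f(Y))$. Let $x=y-\kappa$ at this point. If $y=y_0$, then $x\in(0,1)$ by the bounds on $\kappa$. If $y>y_0$, then $\gamma$ still likes $V$ or $U$, so her utility is below $v_\gamma(F)$ and $0<x<\delta_\gamma$. In both cases we have a partial menu with $x<1$.

If $\gamma$ likes $X$, this partial menu is contested, contrary to Lemma~\ref{lem:spare}. So she does not. Her utility is then at most $v_\gamma(F)$, which means that she would like $X$ at payment $\delta_\gamma<1$.

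Suppose next that $\gamma$ likes $Y$, or that $Y$ is not discounted. Raise $x$ alone, if necessary, until $\beta$ or $\gamma$ likes $X$. This happens with $x\le\delta_\gamma$. Now $X$ has two fans, one of whom is $\alpha$. If $Y$ is discounted, it still has the fans $\beta$ and $\gamma$. Again the partial menu is contested, contrary to Lemma~\ref{lem:spare}.

The only remaining possibility is that $y=1<f(Y)$ and that $\gamma$ likes neither $X$ nor $Y$. Since $v_\gamma(X)+1>v_\gamma(F)$, this is a stall.
\end{proof}

\subsection{From One Stall to the Next}
In a stall, we can return to a complete menu by adding the spare good to $Y$ instead of $U$.

\begin{lem}\label{lem:return}
Given a stall with spare good $g$, there is a contested menu of level $a$ with the bundles $Y+g$, $X$, $V$ and $U$.
\end{lem}
\begin{proof}
Pay $V$ and $U$ in full, and start with the packages $(X,1)$ and $(Y+g,0)$. By (S1), (S2) and Observation~\ref{obs:basic}, both $\alpha$ and $\gamma$ like $X$. We change the payments in two stages. First we raise the payment of $Y+g$ to $\min(1,f(Y+g))$. Second, if $Y+g$ is still discounted, we lower the payment of $X$ to zero.

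During the second stage $Y+g$ has payment $1$. Agents $\alpha$ and $\beta$ strictly prefer $(Y+g,1)$ to $(Y,1)$, which they liked in the stall. So they like neither $V$ nor $U$ during this stage, and they do not like $X$ at its end. Consequently, if $X$ has at least two fans when the process ends, then there was no second stage. In that case $X$ is the only discounted bundle, and the menu is contested.

Otherwise, stop at the last moment at which $X$ has at least two fans. At most one chooser likes only $X$ at that moment. If a fan of $X$ likes $Y+g$, then the menu is contested by Claim~\ref{clm:core}.

Suppose that no fan of $X$ likes $Y+g$. During the first stage $X$ can lose fans only to $Y+g$, so we are in the second stage. Some fan of $X$ likes $V$ or $U$, and she must be $\gamma$. Another fan of $X$ is one of $\alpha$ and $\beta$, and she likes only $X$. The other of $\alpha$ and $\beta$ does not like only $X$, so she likes $Y+g$. But then the menu is envy-free, a contradiction.
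\end{proof}

By Lemma~\ref{lem:top}, there is a floor menu with these same bundles. Its structure is completely determined.

\begin{lem}\label{lem:next}
Given a stall with spare good $g$, every floor menu with the bundles $Y+g$, $X$, $V$ and $U$ has crowded set $\{X,V\}$, and the payment of $V$ is zero.
\end{lem}
\begin{proof}
Let $F$ be a bundle in the crowded set with payment zero. By (C1) and Lemma~\ref{lem:release}, the crowded set is $\{F,Y'\}$ for some poor bundle $Y'$. The crowded set contains $X$, which is poor, and it does not contain $U$. Also $Y'\ne V$, because $f(V)\le1$. So $(F,Y')$ is one of $(X,Y+g)$, $(Y+g,X)$ and $(V,X)$. We rule out the first two. In both of them $V$ and $U$ are paid in full, just as in the given stall.

\begin{itemize}
\item[(i)] {\em $F=X$ and $Y'=Y+g$.} Consider the outsider of the new stall supplied by Lemma~\ref{lem:release}. She strictly prefers the package of $V$ or of $U$ to $(Y+g,1)$, and hence to $(Y,1)$. So she is neither $\alpha$ nor $\beta$, and must be $\gamma$. She is also a fan of $(X,0)$ in the floor menu. But $\gamma$ strictly prefers the package of $V$ or of $U$ to $(X,x)$, a contradiction.

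\item[(ii)] {\em $F=Y+g$ and $Y'=X$.} Agent $\gamma$ does not like $(Y,1)$ in the stall, so she does not like $(Y+g,0)$ in the floor menu. She therefore likes $X$ there, and the payment of $X$ must exceed $x$. As $Y+g$ has two fans, one of them is $\alpha$. But $\alpha$ values $(Y+g,0)$ below $(Y,1)$, and is indifferent between $(Y,1)$ and $(X,x)$. So she strictly prefers $X$ in the floor menu, a contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{A Cycle of Stalls}
Lemmas~\ref{lem:top} and~\ref{lem:release} give a first stall. From any stall, Lemmas~\ref{lem:return} and~\ref{lem:next} give a floor menu in which $V$ has payment zero, and releasing a good $g'$ from $V$ gives another stall. The roles change according to the rule
\begin{equation}\label{eq:rule}
(Y,\ X,\ V;\ g)\ \longmapsto\ (X,\ V-g',\ Y+g;\ g').
\end{equation}
We may take $g'$ to be any good of $V$ for which $V-g'$ is poor. From the second step onwards, $V$ was created in the previous step by adding a good to a poor set, and we choose $g'$ to be that same good.

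It follows from (\ref{eq:rule}) that the sequence is periodic. There are three poor sets $S_0,S_1,S_2$ and two goods $g_0,g_1$, which together with $U$ partition $J$, such that stall number $t=0,1,2,\dots$ has
\[
Y=S_t,\qquad X=S_{t+1},\qquad V=S_{t+2}+g_{t+1},\qquad \text{and spare good } g_t.
\]
Here the indices of the sets are taken modulo $3$ and those of the goods modulo $2$. For each chooser $i$, define
\[
\lambda_i\ =\ 1+\max\big(v_i(S_0),\,v_i(S_1),\,v_i(S_2)\big).
\]

\begin{clm}\label{clm:unenvied}
Let $S\in\{S_0,S_1,S_2\}$ and $g\in\{g_0,g_1\}$. Then $f(S+g)\in[0,1]$, and every chooser $i$ has utility less than $\lambda_i$ for both $(S+g,f(S+g))$ and $(U,1)$.
\end{clm}
\begin{proof}
As $2$ and $3$ are coprime, $S=S_t$ and $g=g_t$ for some $t$. In the floor menu that follows stall $t$, the bundles $S_t+g_t$ and $U$ lie outside the crowded set. So they are paid in full and have no fans. Each chooser $i$ likes either $S_{t+1}$, at a payment of at most one, or the package $(S_{t+2}+g_{t+1},0)$. Neither gives her more than $\lambda_i$.
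\end{proof}

\begin{clm}\label{clm:condorcet}
The choosers can be named $i_0,i_1,i_2$ so that, for each $t$, agent $i_t$ values $S_t$ strictly above $S_{t+2}$, and $S_{t+2}$ strictly above $S_{t+1}$.
\end{clm}
\begin{proof}
In any stall, $v_\alpha(X)>v_\alpha(Y)$ by (S1) and the fact that $x<1$, and $v_\gamma(X)>v_\gamma(Y)$ by (S2). So each of the three inequalities $v_i(S_{t+1})>v_i(S_t)$, for $t=0,1,2$, holds for at least two choosers $i$. No chooser satisfies all three. Thus each chooser satisfies exactly two, and each inequality fails for exactly one chooser. Let $i_t$ be the chooser for whom inequality $t$ fails. The two inequalities that she satisfies give the stated ranking.
\end{proof}

We now have two goods to distribute, and three poor bundles that the choosers can share without envy. This is enough to finish the proof.

\begin{thmfour}
For at most four agents with monotone valuations there is an envy-free allocation in which each agent is paid at most one dollar. (For three agents it can be computed in polynomial time, given a valuation oracle.)
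\end{thmfour}
\begin{proof}
Lemmas~\ref{lem:start} and~\ref{lem:three} cover $n\le3$. For $n=4$ we contradict the assumption that there is no envy-free menu. By Claim~\ref{clm:condorcet}, agent $i_t$ has utility exactly $\lambda_{i_t}$ for $(S_t,1)$. Let $W=U+g_0$, and let $w$ be the least payment at which $W$ gives the cutter utility $a$, or gives some chooser $i$ utility $\lambda_i$. We have $0<w\le f(W)<1$, by Claim~\ref{clm:unenvied} and Observation~\ref{obs:basic}.

\begin{itemize}
\item[(i)] {\em Some chooser $i_t$ has utility $\lambda_{i_t}$ for $(W,w)$.} Give her this package. Give $(S_{t+1},1)$ to $i_{t+1}$, give $(S_{t+2},1)$ to $i_{t+2}$, and give $S_t+g_1$ to the cutter at its full payment. Each chooser $i$ receives utility $\lambda_i$, and by Claim~\ref{clm:unenvied} no package gives her more. The cutter receives utility $a$, and no package gives her more. So this menu is envy-free.

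\item[(ii)] {\em Otherwise, $w=f(W)$.} Consider the menu in which $W$ and $S_0+g_1$ are paid in full, and $S_1$ and $S_2$ are each paid one dollar. Call $W$ and $S_0+g_1$ the {\em full} bundles. Agent $i_1$ likes $S_1$, and $i_2$ likes $S_2$. If $i_0$ likes a full bundle, the menu is envy-free. If not, she likes only $S_2$.

Lower the payment of $S_2$ until $i_0$ or $i_2$ likes another bundle. If that bundle is full, the menu is envy-free. If it is $S_1$, then $S_1$ and $S_2$ each have at least two fans, and all three choosers between them. Lower both payments at the same rate until some chooser likes a full bundle. She takes it, the other two choosers can be matched to $S_1$ and $S_2$, and the cutter takes the other full bundle.

It remains to check that the payments stay nonnegative. Agent $i_0$ likes $S_2$ throughout. As $v_{i_0}(S_0)>v_{i_0}(S_2)$, she strictly prefers the package of $S_0+g_1$ to $(S_2,0)$. So the payment of $S_2$ stays positive, and the payment of $S_1$ is at least as large.\qedhere
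\end{itemize}
\end{proof}

\section{Two Groups and One Further Agent}\label{s:types}
We next prove Theorem~\ref{thm:types}, and may assume that $n\ge3$. Let $z$ be the agent who is set aside. Split the other agents into two nonempty groups, each with a common valuation; the two valuations may coincide. The first group are the cutters. The second group consists of $k$ agents with valuation $v_1$, whom we call the {\em bidders}. Once more we assume that the instance is generic and has no envy-free menu.

Call a menu {\em admissible} if at most $k$ bundles are discounted and the bidders like every discounted bundle. The menu of Lemma~\ref{lem:start} is admissible. In this section, $D$ denotes the set of bundles that the bidders like.

\begin{lem}\label{lem:hall}
In an admissible menu $|D|\le k$. If $|D|=k$, then $z$ likes only bundles in $D$.
\end{lem}
\begin{proof}
Otherwise $z$ can take a bundle that she likes and leave at least $k$ bundles of $D$. The bidders take $k$ of these, including every remaining discounted bundle, and the menu is envy-free.
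\end{proof}

Let $a$ be the maximum level of an admissible menu, and let $f(S)=a-v_0(S)$. Raising the payments outside $D$, or lowering those in $D$, by the same small amount makes $D$ the set of discounted bundles, and the bidders still like them. So, exactly as in Lemma~\ref{lem:top}, we obtain two facts. First, there is a set $U$ with $f(U)=1$ such that every admissible menu of level $a$ contains $(U,1)$, with $U\notin D$. Second, every admissible menu of level $a$ has the same bundles as a {\em floor menu}, which now means an admissible menu of level $a$ in which some $F\in D$ has payment zero.

The key lemma says that from any floor menu we can move to a menu that is worse for $z$.

\begin{lem}\label{lem:descent}
Take a floor menu in which $F\in D$ has payment zero. There is an admissible menu of level $a$ in which every bundle $S\neq U$ satisfies $v_z(S)<v_z(F)$.
\end{lem}
\begin{proof}
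The bidders' utility in the floor menu is $b=v_1(F)$. As $b\ge v_1(U)+1$, the bundle $F$ contains at least two goods. Choose $g\in F$, and let $\mathcal{Y}$ be the family $D$ with $F$ replaced by $F-g$. Let $\mathcal{V}$ be the family of bundles outside $D\cup\{U\}$. It is nonempty, because $|D|\le k\le n-2$. Let $Y\in\mathcal{Y}$ minimize $v_1$, and put $b'=v_1(Y)+1$. Since the payments in $D$ are at most one and $v_1(F)\le v_1(F-g)+1$, we have $b'\ge b$. Define
\[
\pi(S)\ =\ \min\big(f(S),\ b'-v_1(S)\big).
\]
Then $\pi(S)\in[0,1]$ for each $S\in\mathcal{Y}$. For $S\in\mathcal{V}\cup\{U\}$, the value $\pi(S)$ is the payment $f(S)$ that $S$ has in the floor menu. In particular $\pi(U)=1$, and so $\pi(U+g)\in[0,1]$.

Let $\mathcal{M}$ be the menu with the bundles $\mathcal{Y}\cup\{U+g\}\cup\mathcal{V}$ and the payments $\pi$. Its level is $a$, and the bidders like every discounted bundle. But $U$ is not one of its bundles, so $\mathcal{M}$ is not admissible and has more than $k$ discounted bundles. It follows that $|D|=k$, and that all $k+1$ bundles in $\mathcal{Y}\cup\{U+g\}$ are discounted. If $z$ liked one of them, the bidders could take the other $k$ and $\mathcal{M}$ would be envy-free. So $z$ likes only bundles of $\mathcal{V}$. Writing $\omega$ for her utility in $\mathcal{M}$, we have
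\begin{equation}\label{eq:omega}
v_z(S)+\pi(S)\ =\ v_z(S)+b'-v_1(S)\ <\ \omega\qquad\text{for all } S\in\mathcal{Y}.
\end{equation}

Now look back at the floor menu. It contains the same packages for $\mathcal{V}$, and by Lemma~\ref{lem:hall} agent $z$ likes none of them. So her utility there exceeds $\omega$, and is attained in $D$. A bundle $S\in D\setminus\{F\}$ has payment $b-v_1(S)\le\pi(S)$ there, so by (\ref{eq:omega}) it gives her less than $\omega$. Therefore $v_z(F)>\omega$.

Finally, add $g$ to $Y$ instead of $U$, and again use the payments $\pi$. As $Y$ is discounted in $\mathcal{M}$ we have $\pi(Y)=1$, and so $\pi(Y+g)\in[0,1]$. The bundles in $\mathcal{V}\cup\{U\}$ are paid in full, so this menu is admissible and has level $a$. By (\ref{eq:omega}), $v_z(Y+g)\le v_z(Y)+1<\omega$. Every other bundle except $U$ belongs to $\mathcal{M}$, so it is worth at most $\omega$ to $z$. Since $\omega<v_z(F)$, the lemma follows.
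\end{proof}

\begin{thmtypes}
Suppose that the valuations are monotone and that, after setting one agent aside, the remaining agents have at most two distinct valuations. Then there is an envy-free allocation in which each agent is paid at most one dollar.
\end{thmtypes}
\begin{proof}
Choose a floor menu and a bundle $F\in D$ with payment zero so as to minimize $v_z(F)$. Lemma~\ref{lem:descent} gives an admissible menu of level $a$, and some floor menu has the same bundles. In that floor menu the bidders like a bundle $F'\ne U$ with payment zero. But $v_z(F')<v_z(F)$, a contradiction.
\end{proof}

\section{Bounding the Subsidy by the Number of Valuations}\label{s:log}
Suppose now that there are $d$ distinct valuations, which we call {\em types}. We no longer assume that the instance is generic. Our plan is to allocate all but fewer than $d$ goods with payments of at most one, and then to show that only $O(d^3)$ agents need take part in allocating the rest. To those agents we apply the following result. It is obtained by iterating Lemma~1 of \cite{DMS26} from unit weights, as in the proof of Theorem~1 of that paper.

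\begin{thm}\label{thm:dms}\cite{DMS26}
Suppose that $n$ agents have an envy-free allocation of all but $k$ goods, with payments in $[0,2)$. Then the remaining goods can be added to the bundles, and the bundles reassigned, to give an envy-free allocation with payments between $0$ and $2+\log_2\big(n(k+1)^4\big)$.
\end{thm}

The first step adapts the exchange cycles of \cite{DMS26}.

\begin{lem}\label{lem:partial}
There is an envy-free allocation of all but at most $d-1$ goods with payments in $[0,1]$.
\end{lem}
\begin{proof}
Among the envy-free allocations of subsets of $J$ with payments in $[0,1]$, choose one that maximizes the sum of the utilities and, subject to this, the number of allocated goods. Draw an arc from agent $i$ to agent $j$ if $i$ likes the bundle of $j$. Agents of the same type lie in the same strongly connected component. So at most $d$ components have no incoming arc. Each such component contains an agent with payment $1$, as otherwise we could raise all its payments. Choose one such agent in each as a {\em root}, and fix a spanning forest directed away from the roots.

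Suppose that at least $d$ goods are unallocated, and associate a different good $g_r$ with each root $r$. Offer $A_r+g_r$ at the largest payment at which nobody strictly prefers it to her own package. By Observation~\ref{obs:basic}, this payment lies in $[0,1]$. Some agent $c_r$ is indifferent between the offer and her own package; let $s(r)$ be the root of her tree. The map $s$ has a cycle. For each $r$ on this cycle, $c_r$ takes the offer, and each earlier agent on the tree path from $s(r)$ to $c_r$ takes the package of the next agent. These paths lie in different trees, and they free exactly the bundles that the offers replace. No utility changes, there is no envy, and more goods are allocated. This is a contradiction.
\end{proof}

\begin{thmlog}
If the agents have at most $d$ distinct monotone valuations, there is an envy-free allocation in which each agent is paid at most $4+7\log_2 d$ dollars.
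\end{thmlog}
\begin{proof}
Take the allocation of Lemma~\ref{lem:partial}, which leaves $k<d$ goods unallocated. For each type $\tau$, make $d$ lists of bundles held by agents of that type. One list contains the $2k+1$ bundles with the smallest values of $v_\tau$. For each type $\sigma\ne\tau$, another contains the $2k+1$ bundles with the largest values of $v_\sigma-v_\tau$. If type $\tau$ holds fewer than $2k+1$ bundles, list them all. Fewer than $2d^3$ bundles are listed. Apply Theorem~\ref{thm:dms} to their holders. This enlarges at most $k$ bundles and gives payments $p'$ between $0$ and $3+7\log_2 d$. Let $u_\tau$ be the resulting utility of type $\tau$.

Among the envy-free assignments of the new packages, choose one in which the fewest bundles pass to a different type. The transfers decompose into simple cycles on the types. Suppose that one of these cycles involves no enlarged bundle. Summing the old envy-freeness inequalities around it shows that it does not increase the total value. So the new inequalities around it all hold with equality, and the cycle can be undone, a contradiction. Hence there are at most $k$ cycles, and each type gives up at most $k$ of its bundles. Every list of length $2k+1$ thus contains an {\em untouched} bundle, one that is not enlarged and stays with its type.

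Each unlisted bundle $B$ stays with its holder, of type $\tau$ say, and receives the payment $p'(B)=u_\tau-v_\tau(B)$. Let $B'$ be an untouched bundle on the first list of $\tau$. Then $v_\tau(B')\le v_\tau(B)\le v_\tau(B')+1$, where the second inequality holds because the original payments lie in $[0,1]$. So $p'(B')-1\le p'(B)\le p'(B')$. If $B''$ is an untouched bundle on the list for $\sigma\neq\tau$, then
\[
v_\sigma(B)+p'(B)\ =\ u_\tau+(v_\sigma-v_\tau)(B)\ \le\ u_\tau+(v_\sigma-v_\tau)(B'')\ =\ v_\sigma(B'')+p'(B'')\ \le\ u_\sigma.
\]
Thus every agent receives the utility of her type, and no package gives her more. Adding one dollar to every payment makes them all nonnegative and completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Akrami et~al.(2025)]{AAC25}
H.~Akrami, N.~Alon, B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, and R.~Mehta.
EFX: A simpler approach and an (almost) optimal guarantee via rainbow cycle number.
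{\em Operations Research}, 73(2), 2025.

\bibitem[Akrami et~al.(2026)]{AMM26}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
EFX need not exist. arXiv:2604.18216, 2026.

\bibitem[Barbanel and Brams(2004)]{BB04}
J.~B. Barbanel and S.~J. Brams.
Cake division with minimal cuts: envy-free procedures for three persons, four persons, and beyond.
{\em Mathematical Social Sciences}, 48(3):251--269, 2004.

\bibitem[Barman et~al.(2022)]{BKNS22}
S.~Barman, A.~Krishna, Y.~Narahari, and S.~Sadhukhan.
Achieving envy-freeness with limited subsidies under dichotomous valuations.
In {\em Proceedings of IJCAI}, pages 60--66, 2022.

\bibitem[Brustle et~al.(2020)]{BDNSV20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta.
One dollar each eliminates envy.
In {\em Proceedings of EC}, pages 23--39, 2020.

\bibitem[Demange et~al.(1986)]{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
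Multi-item auctions.
{\em Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem[Dupr\'e la Tour et~al.(2026)]{DMS26}
M.~Dupr\'e la Tour, S.~Mackenzie, and M.~Suzuki.
Logarithmic subsidies suffice for envy-freeness with monotone valuations.
arXiv:2612.40813.

\bibitem[Dupr\'e la Tour and Suzuki(2026)]{DS26}
M.~Dupr\'e la Tour and M.~Suzuki.
Subquadratic subsidies for nonnegative or nonpositive valuations.
arXiv:2609.08272, 2026.

\bibitem[Goko et~al.(2024)]{GIK24}
H.~Goko, A.~Igarashi, Y.~Kawase, K.~Makino, H.~Sumita, A.~Tamura, Y.~Yokoi, and M.~Yokoo.
A fair and truthful mechanism with limited subsidy.
{\em Games and Economic Behavior}, 144, 2024.

\bibitem[Halpern and Shah(2019)]{HS19}
D.~Halpern and N.~Shah.
Fair division with subsidy.
In {\em Proceedings of SAGT}, pages 374--389, 2019.

\bibitem[Hollender and Rubinstein(2023)]{HR23}
A.~Hollender and A.~Rubinstein.
Envy-free cake-cutting for four agents.
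In {\em Proceedings of FOCS}, 2023.

\bibitem[Kawase et~al.(2024)]{KMSTY24}
Y.~Kawase, K.~Makino, H.~Sumita, A.~Tamura, and M.~Yokoo.
Towards optimal subsidy bounds for envy-freeable allocations.
In {\em Proceedings of AAAI}, 2024. arXiv:2308.11230.

\bibitem[Lu et~al.(2026)]{LMS26}
X.~Lu, S.~Mackenzie, and M.~Suzuki.
Optimal subsidy bounds for goods and chores: One dollar each suffices.
arXiv:2607.10089, 2026.

\bibitem[Mahara(2024)]{Mah24}
R.~Mahara.
Extension of additive valuations to general valuations on the existence of EFX.
{\em Mathematics of Operations Research}, 49(2), 2024.

\bibitem[Maskin(1987)]{Mas87}
E.~Maskin.
On the fair allocation of indivisible goods.
In {\em Arrow and the Foundations of the Theory of Economic Policy}, pages 341--349. Macmillan, 1987.

\bibitem[Mendelsohn and Dulmage(1958)]{MD58}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
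{\em Canadian Journal of Mathematics}, 10:230--241, 1958.

\end{thebibliography}
\end{document}
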